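\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\title{Short proofs of two block gluing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Salo and T\"orm\"a on two-dimensional SFTs. First, every nondecreasing function recognized by a picture language is a block gluing function. Our construction uses two nearest-neighbor rules and realizes the function exactly, rather than asymptotically. Second, some aperiodic SFT is linearly block gluing and has entropy dimension $1$. Our example consists of tilings by parallelograms, in which gluing amounts to interpolating two Lipschitz functions of one variable.
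\end{abstract}

\section{Introduction}

The \emph{block gluing function} of a two-dimensional subshift measures how far apart two $n$-by-$n$ patterns must be before they can be prescribed independently. Shifts of finite type (SFTs) for which it is bounded were studied by Pavlov and Schraudner \cite{PaSc15}. Gangloff and Sablik \cite{GaSa21} allowed it to grow, and constructed aperiodic SFTs for which it is at most linear.

Two problems left open in \cite{GaSa21} were recently solved by Salo and T\"orm\"a \cite{SaTo26}. The first asks whether a nontrivial linearly block gluing SFT can have zero entropy.

\begin{theorem}[\cite{SaTo26}]
\label{thm:aperiodic}
There exists a $\Z^2$-SFT that is aperiodic, is linearly block gluing, and has entropy dimension $1$.
\end{theorem}

The second asks which growth rates are possible, and in particular whether $\sqrt n$ is one. For hom-shifts, nothing lies strictly between logarithmic and linear growth \cite{GaHeOp}; see also \cite{ChGaHeOp}. For general SFTs, it is shown in \cite{SaTo26} that every function $f$ as below is asymptotic to a block gluing function. We obtain equality.

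\begin{theorem}
\label{thm:functions}
Let $f : \Z_+ \to \Z_+$ be nondecreasing, and suppose that its graph or its epigraph is recognizable. Then there is a $\Z^2$-SFT with $B(n) = B_H(n) = B_V(n) = f(n)$ for all $n \geq 1$.
\end{theorem}

The purpose of this note is to simplify the proofs of both theorems. We use no result of \cite{SaTo26}, but we keep its central idea in each case.

For Theorem~\ref{thm:functions}, that idea is to stack pictures so that an unfinished picture may be abandoned, but only by starting another. In \cite{SaTo26} the stacks grow in four directions, inside rectangles governed by an auxiliary SFT, and closing off a pattern requires a case analysis along its sides and corners. Our rules constrain only what lies \emph{above} a tile. A pattern is then closed off on three sides by blanks, and on the fourth by one picture per run of tiles. The auxiliary SFT, the case analysis and the rescaling of picture languages all disappear.

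For Theorem~\ref{thm:aperiodic}, the idea is to make the distortions of \cite{GaSa21} rigid, so that they are described by two one-dimensional sequences. In \cite{SaTo26} this is implemented with fault lines and vortex tiles, and patterns are glued by inserting fault lines in stages, treating several regions of offsets separately. We instead slant the Wang tiles into parallelograms, with slopes of both signs. The matching rule is then the usual one, every configuration is given by one formula, and gluing takes one interpolation. The only external input, also used in \cite{SaTo26}, is the existence of an aperiodic linearly recurrent tile set.

The questions of \cite{SaTo26} on other entropy dimensions and on sublinear gluing are not addressed here.

\section{Definitions}

\subsection{Notation}

Let $\llb n \rrb = \{0, \ldots, n-1\}$. The coordinates of a vector $w$ are $w_1, w_2$, and distances in the plane are measured in the maximum norm $\|\cdot\|$.

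\subsection{Subshifts}

A \emph{subshift} is a closed translation-invariant set $X \subseteq A^{\Z^2}$, with $A$ finite. It is an \emph{SFT} if it is defined by finitely many forbidden patterns. It is \emph{aperiodic} if it is nonempty and none of its configurations is fixed by a nonzero translation. We write $\lang_n(X)$ for the set of patterns with domain $\llb n \rrb^2$ that occur in $X$.

A \emph{Wang tile} $t$ is a unit square whose edges have colors $t.N$, $t.E$, $t.S$, $t.W$. For a finite set $T$ of Wang tiles, $X_T$ denotes the SFT of tilings in which touching edges have equal colors.

\subsection{Gluing properties}

Patterns $p, q \in \lang_n(X)$ \emph{glue at} $w \in \Z^2$ if some configuration of $X$ has $p$ at the origin and $q$ at $w$. Let $B_H(n)$ be the least $k \geq 0$ such that all $p, q \in \lang_n(X)$ glue at every $w$ with $|w_1| \geq n+k$, or $\infty$ if there is none. Define $B_V(n)$ in the same way using $w_2$. The \emph{block gluing function} is $B = \max(B_H, B_V)$, and $X$ is \emph{linearly block gluing} if $B(n) = O(n)$.

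One may instead take the least gap at which any two aligned blocks glue, as in the definition in \cite{SaTo26}. Both theorems hold for that version too, since our lower bound excludes every smaller gap for aligned blocks.

A subshift $X$ is \emph{linearly recurrent} with constant $K \in \Z_+$ if, for all $n$, each pattern of $\lang_n(X)$ occurs in each pattern of $\lang_{Kn}(X)$.

\subsection{Entropy}

Put $N_n(X) = |\lang_n(X)|$. The \emph{entropy} of $X$ is $\lim_n n^{-2} \log N_n(X)$, and its \emph{entropy dimension} is $\lim_n \log\log N_n(X) / \log n$ when this limit exists. If $\log N_n(X) = \Theta(n)$, they are $0$ and $1$ respectively.

\section{Shapes of picture languages}

A \emph{picture} is a nonempty finite rectangular array of letters, and its \emph{shape} is the pair (width, height). A \emph{domino language} consists of the pictures that, once framed with a special symbol $\#$, avoid a given set of horizontal and vertical dominoes. The \emph{recognizable} picture languages are the letter-to-letter images of domino languages \cite{GiRe97}. Accordingly, a subset of $\Z_+^2$ is \emph{recognizable} if it is the set of shapes of a domino language. The \emph{epigraph} of $f$ is $\{(m,h) \mid h \geq f(m)\}$.

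\begin{example}
\label{ex:sqrt}
The epigraph $\{(m,h) \mid m \leq h^2\}$ of $\lceil \sqrt m \rceil$ is recognizable by a standard counter. Each column carries one fast mark and one slow mark. From one column to the next, the fast mark rises by one cell and the slow mark stays put. The exception is when the fast mark is at the top, which a bit shared by the column records: then it returns to the bottom and the slow mark rises by one cell. The slow mark may not leave the picture, so height $h$ allows exactly the widths $1, \ldots, h^2$.
\end{example}

We use a well-known normal form (compare \cite{PrVa97}). A \emph{box} is a nonempty finite rectangle of Wang tiles in which touching edges have equal colors, and an edge has color $\#$ if and only if it lies on the boundary.

\begin{lemma}
\label{lem:boxes}
Every recognizable set is the set of shapes of the boxes over some finite set $T$ of Wang tiles.
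\end{lemma}

\begin{proof}
Let $L$ be a domino language. In each picture of $L$, color the boundary edges by $\#$ and each interior edge by the domino that straddles it. This turns the picture into a box. Let $T$ be the set of tiles that arise. Conversely, assign to each tile of $T$ the letter of some cell that produced it. Replace the tiles of a box by their letters and add the frame. Every domino of the result occurs in a framed picture of $L$, so we obtain a picture of $L$.
\end{proof}

\section{Block gluing functions}

Fix a recognizable set that contains a shape of every width. Let $\mu(m)$ be the least height of its shapes of width $m$, and put $M(n) = \max_{m \leq n} \mu(m)$. We construct an SFT $X$ with $B_V = M$ and $B_H \leq 1$.

Take $T$ from Lemma~\ref{lem:boxes} and a new color $*$. Add to $T$ the four tiles with south color $\#$, north color $*$, and west and east colors in $\{\#, *\}$. No tile has south color $*$, so this creates no new boxes. The \emph{seed} of width $m$ is the row of $m$ new tiles whose two outer vertical edges have color $\#$ and whose inner vertical edges have color $*$.

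The alphabet of $X$ is $T \cup \{0\}$, where $0$ is a blank, and there are two rules.
\begin{itemize}
\item[(H)] If a tile $t$ is the right neighbor of a tile $s$, then $s.E = t.W \neq \#$, and
\[ s.S = \# \iff t.S = \#, \qquad s.N = \# \iff t.N = \#. \]
\item[(V)] If a tile $s$ has $s.N \neq \#$, then its upper neighbor is a tile $t$ with $t.S \in \{s.N, \#\}$, and
\[ s.W = \# \implies t.W = \#, \qquad s.E = \# \implies t.E = \#. \]
\end{itemize}
The option $t.S = \#$ in (V) is what allows a box to be abandoned. Note that a box surrounded by blanks obeys both rules, and that a blank may be placed to the left of, to the right of, or below any tile.

\begin{lemma}
\label{lem:close}
Let $p$ be a pattern on $\llb n \rrb^2$ whose dominoes obey (H) and (V). Then $p$ extends to a configuration of $X$ that is blank outside $\llb n \rrb \times \llb n + M(n) \rrb$.
\end{lemma}

\begin{proof}
On top of each maximal run of tiles in the top row of $p$, put a box of the same width $m$ and of height $\mu(m) \leq M(n)$. Leave all other cells blank. Distinct boxes are separated by blank columns, so the only thing to check is (V) for a tile $s$ in the top row of $p$. The tile $t$ above it has $t.S = \#$. If $s.W = \#$, then $s$ is the first tile of its run by (H), so $t.W = \#$. The east side is symmetric.
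\end{proof}

\begin{lemma}
\label{lem:seed}
If $x \in X$ has a seed on $\llb m \rrb \times \{0\}$, then it has no blank in $\llb m \rrb \times \{1, \ldots, \mu(m)\}$.
\end{lemma}

\begin{proof}
Restrict attention to the columns in $\llb m \rrb$. Call a row \emph{walled} if it consists of tiles and its two outer vertical edges have color $\#$. By (H), the inner vertical edges of a walled row match and differ from $\#$. Also by (H), either all or none of its south edges have color $\#$; in the first case call it a \emph{floor}. Define \emph{ceilings} likewise using north edges.

Row $0$ is walled and is not a ceiling. By (V), the rows above it remain walled up to and including the first ceiling. If there is no ceiling we are done, so let it be row $h \geq 1$. Row $1$ is a floor, because no tile has south color $*$. Let row $j$ be the last floor among rows $1, \ldots, h$. By (V), consecutive rows among $j, \ldots, h$ match, with colors other than $\#$. These rows therefore form a box of width $m$, and $h \geq h - j + 1 \geq \mu(m)$.
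\end{proof}

\begin{theorem}
\label{thm:vertical}
The SFT $X$ satisfies $B_V(n) = M(n)$ and $B_H(n) \leq 1$ for all $n \geq 1$.
\end{theorem}

\begin{proof}
Let $p, q \in \lang_n(X)$, and suppose $|w_1| \geq n+1$ or $|w_2| \geq n + M(n)$. Extend both patterns by Lemma~\ref{lem:close}, and translate the second extension by $w$. The two rectangles containing the tiles are disjoint, and no cell of one is a horizontal neighbor of a cell of the other. Hence the union of the two sets of tiles obeys (H). It obeys (V), since the tile required above any tile is still there. Thus $p$ and $q$ glue at $w$.

For the lower bound, choose $m \leq n$ with $\mu(m) = M(n)$. Let $p$ be blank except for a seed of width $m$ in its top row, and let $q$ be entirely blank. Both lie in $\lang_n(X)$ by Lemma~\ref{lem:close}. By Lemma~\ref{lem:seed}, they do not glue at $(0, n+k)$ for any $0 \leq k < M(n)$.
\end{proof}

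\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Apply the construction to the graph or the epigraph of $f$. In either case $M = f$. As in \cite{SaTo26}, take the product of $X$ with its transpose. Two patterns glue at $w$ in a product exactly when both pairs of components do, so the product has $B_H = B_V = f$.
\end{proof}

For instance, $\lceil \sqrt n \rceil$ is a block gluing function, by Example~\ref{ex:sqrt}.

\begin{remark}
If a recognizable language has pictures of every width and of every height, we also recover the intermediate formula $B = 2S'+1$ of \cite[Theorem~5]{SaTo26}. Apply Theorem~\ref{thm:vertical} to stacks of two pictures and one extra row, do the same horizontally, and take the product.
\end{remark}

\section{An aperiodic zero-entropy example}

We now change the shapes of Wang tiles while keeping their combinatorics. Such deformations are familiar in tiling theory \cite{ClSa06}. Here each row and each column of a tiling chooses its own slant, which is our version of the wobbling of \cite{SaTo26}.

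\subsection{Slanting an SFT}

Let $T$ be any finite set of Wang tiles. The \emph{piece} with \emph{corner} $c \in \Z^2$ and \emph{label} $(t,i,j) \in T \times \{-1,0,1\}^2$ is the parallelogram
\[ c + [0,1]u + [0,1]v, \qquad u = (2,i), \quad v = (j,2). \]
Its south and north sides are those parallel to $u$, and its west and east sides are those parallel to $v$. The sides are colored as in $t$.

We read a configuration over $\{0\} \cup (T \times \{-1,0,1\}^2)$ as a set of pieces: each nonzero symbol is the label of a piece with corner at that cell. Let $Y_T$ consist of the configurations whose pieces form a matching edge-to-edge tiling. That is, the pieces cover $\R^2$, their interiors are disjoint, and each side of a piece is also a side of another piece, with the same color. Pieces have diameter at most $3$, so any violation is visible in a window of bounded size. Hence $Y_T$ is an SFT. See Figure~\ref{fig:pieces}.

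\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.42]
\draw[black!15] (-1,-2) grid (12,8);
\foreach \a/\pa/\pb in {0/0/1, 1/1/1, 2/1/0, 3/0/-1, 4/-1/0}{
  \foreach \b/\qa/\qb in {0/0/0, 1/0/1, 2/1/0}{
    \draw[thick] ({2*\a+\qa},{2*\b+\pa}) -- ({2*\a+2+\qa},{2*\b+\pb})
      -- ({2*\a+2+\qb},{2*\b+2+\pb}) -- ({2*\a+\qb},{2*\b+2+\pa}) -- cycle;
    \fill ({2*\a+\qa},{2*\b+\pa}) circle (0.18);
  }
}
\end{tikzpicture}
\caption{Fifteen pieces, with colors omitted. The dots are their corners.}
\label{fig:pieces}
\end{figure}

\subsection{Constructing configurations of $Y_T$}

A \emph{path} is a function $\varphi : \Z \to \Z$ with all increments in $\{-1,0,1\}$, extended to $\R$ by linear interpolation. Given paths $\varphi, \psi$, define $G : \R^2 \to \R^2$ by
\[ G(a,b) = \bigl(2a + \psi(b),\; 2b + \varphi(a)\bigr). \]
This is twice the identity plus a $1$-Lipschitz map. Hence $\|G(z) - G(z')\| \geq \|z - z'\|$. Moreover $G$ is onto, since for each $w$ the map $z \mapsto z + (w - G(z))/2$ is a contraction and so has a fixed point. Thus $G$ is a homeomorphism, and $G^{-1}$ is $1$-Lipschitz.

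Let $x \in X_T$. For $(a,b) \in \Z^2$, the map $G$ sends the square $(a,b) + [0,1]^2$ affinely onto the piece with corner $G(a,b)$ and label
\begin{equation}
\label{eq:label}
\bigl(x_{(a,b)},\; \varphi(a+1) - \varphi(a),\; \psi(b+1) - \psi(b)\bigr).
\end{equation}
We say that this piece has \emph{index} $(a,b)$. As $G$ is a homeomorphism, these pieces form a configuration of $Y_T$, which we denote by $F(x,\varphi,\psi)$. The converse follows from the usual ribbon argument for parallelogram tilings (compare \cite{Br81}).

\begin{lemma}
\label{lem:param}
Every $y \in Y_T$ has the form $F(x,\varphi,\psi)$, and the index of any one piece may be prescribed.
\end{lemma}

\begin{proof}
Let $\pi$ be a piece of $y$ with corner $c$ and side vectors $u, v$. No vector $(2,i)$ is parallel to a vector $(j,2)$, so the east side of $\pi$ is the west side of a unique piece $E\pi$. This piece has corner $c+u$ and the same $v$. Likewise the north neighbor $N\pi$ has corner $c+v$ and the same $u$. The maps $E$ and $N$ are bijections, inverted by crossing west and south sides. They commute, because $EN\pi$ and $NE\pi$ both have corner $c+u+v$.

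Starting from any piece with any index, we can thus define pieces $\pi_{a,b}$ with $E\pi_{a,b} = \pi_{a+1,b}$ and $N\pi_{a,b} = \pi_{a,b+1}$. Their Wang tiles form a configuration $x \in X_T$. The vector $u$ of $\pi_{a,b}$ depends only on $a$, and its vector $v$ only on $b$. Summing these vectors shows that its corner is $(2a + \psi(b), 2b + \varphi(a))$ for two paths $\varphi, \psi$. So all pieces of $F(x,\varphi,\psi)$ belong to $y$. They cover the plane, so $y$ has no others.
\end{proof}

The next lemma says which data produce a given pattern at a given position. Write $I_n = \{-n, \ldots, n\}$.

\begin{lemma}
\label{lem:window}
For each $p \in \lang_n(Y_T)$ there are $x \in X_T$ and paths $\varphi, \psi$ with $|\varphi(0)|, |\psi(0)| \leq 3$ such that the following holds. If $(k,l), w \in \Z^2$ and a triple $(\tilde x, \tilde\varphi, \tilde\psi)$ satisfies
\[ \tilde x_{(a+k,b+l)} = x_{(a,b)}, \quad \tilde\varphi(a+k) = \varphi(a) + w_2 - 2l, \quad \tilde\psi(b+l) = \psi(b) + w_1 - 2k \]
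for all $a, b \in I_n$, then $F(\tilde x, \tilde\varphi, \tilde\psi)$ has $p$ at $w$.
\end{lemma}

\begin{proof}
Take $F(x,\varphi,\psi)$ with $p$ at the origin, indexed so that the piece of index $(-1,-1)$ contains the origin. The point $G(0,0) = (\psi(0), \varphi(0))$ is a vertex of that piece, so it has norm at most $3$. Since $G^{-1}$ is $1$-Lipschitz and sends the origin into $[-1,0]^2$, it sends each $c \in \llb n \rrb^2$ into $[-n, n-1]^2$.

Let $\tilde G$ be the map defined by $\tilde\varphi, \tilde\psi$. The hypothesis gives $\tilde G(z + (k,l)) = G(z) + w$ for $z \in [-n,n]^2$, and hence $\tilde G^{-1}(c+w) = G^{-1}(c) + (k,l)$. If $G^{-1}(c) \notin \Z^2$, the symbol at $c$ in the old configuration and the symbol at $c+w$ in the new one are both $0$. Otherwise they are equal by \eqref{eq:label}.
\end{proof}

\subsection{Dynamical relation between $X_T$ and $Y_T$}

\begin{lemma}
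\label{lem:aperiodic}
Aperiodicity of $X_T$ implies aperiodicity of $Y_T$.
\end{lemma}

\begin{proof}
The map $F$ shows that $Y_T$ is nonempty. A nonzero translation fixing $F(x,\varphi,\psi)$ permutes its pieces, preserves labels, and commutes with $E$ and $N$. It therefore adds a constant nonzero vector to all indices, and this vector is a period of $x$.
\end{proof}

\begin{lemma}
\label{lem:count}
If $X_T$ is nonempty and $n \geq 2$, then
\[ 3^{n/2} \leq N_n(Y_T) \leq 49 \cdot 81^n \, N_{2n+1}(X_T). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window} with $(k,l) = w = (0,0)$, a pattern of $\lang_n(Y_T)$ is determined by $x$ on $I_n^2$ and $\varphi, \psi$ on $I_n$. There are at most $7 \cdot 3^{2n}$ choices for each path. For the lower bound take $\varphi = 0$. Then every second cell of row $2b$ displays the increment $\psi(b+1) - \psi(b)$, and these increments are arbitrary.
\end{proof}

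\begin{lemma}
\label{lem:glue}
If $X_T$ is linearly recurrent with constant $K$, then any $p, q \in \lang_n(Y_T)$ glue at every $w \in \Z^2$ with $\|w\| \geq (54K+60)n$.
\end{lemma}

\begin{proof}
Let $(x,\varphi,\psi)$ and $(x',\varphi',\psi')$ be given by Lemma~\ref{lem:window} for $p$ and $q$. Call $(k,l) \in \Z^2$ a \emph{return} if $x_{(a+k,b+l)} = x'_{(a,b)}$ for all $a, b \in I_n$. By linear recurrence, every point of $\R^2$ is within distance $K(2n+1) \leq 3Kn$ of a return. We claim that some return satisfies
\begin{equation}
\label{eq:room}
|k| - |w_2 - 2l| \geq 4n+6, \qquad |l| - |w_1 - 2k| \geq 4n+6.
\end{equation}
By symmetry assume $|w_1| \geq |w_2|$, and consider the real point
\[ (k,l) = \left( \frac{w_1}{2},\; \frac{w_2}{2} \pm \frac{|w_1|}{6} \right), \]
where the sign is that of $w_2$ (either sign if $w_2 = 0$). At this point both left-hand sides of \eqref{eq:room} are at least $\|w\|/6 \geq (9K+10)n$. Moving to a return within distance $3Kn$ lowers each by at most $9Kn$, leaving at least $10n \geq 4n+6$. This proves the claim.

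Fix such a return, and for $a, b \in I_n$ prescribe
\begin{align*}
\tilde\varphi(a) &= \varphi(a), & \tilde\varphi(a+k) &= \varphi'(a) + w_2 - 2l, \\
\tilde\psi(b) &= \psi(b), & \tilde\psi(b+l) &= \psi'(b) + w_1 - 2k.
\end{align*}
On $I_n$ we have $|\varphi|, |\varphi'| \leq n+3$. So the values of $\tilde\varphi$ at the facing endpoints of $I_n$ and $I_n + k$ differ by at most $|w_2 - 2l| + 2n + 6$. By \eqref{eq:room}, this is at most the distance $|k| - 2n$ between those endpoints. Hence $\tilde\varphi$ extends to a path, and so does $\tilde\psi$ by the second inequality. By Lemma~\ref{lem:window}, $F(x, \tilde\varphi, \tilde\psi)$ has $p$ at the origin and $q$ at $w$.
\end{proof}

\subsection{Linear block gluing}

It remains to choose the tile set, for which we quote a known result.

\begin{theorem}[\cite{Ol08,Ba09,So98}]
\label{thm:known}
There is a finite set $T$ of Wang tiles such that $X_T$ is aperiodic and linearly recurrent.
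\end{theorem}

One example is Ollinger's aperiodic tile set. Its tilings form the subshift of a primitive $2$-by-$2$ substitution \cite{Ol08,Ba09}, and tilings generated by primitive substitutions are linearly recurrent \cite[Lemma~2.3]{So98}. Ammann's $16$ tiles would also do, by Labb\'e's description of their tilings as an aperiodic primitive substitutive subshift \cite{La25}.

\begin{proof}[Proof of Theorem~\ref{thm:aperiodic}]
Take $T$ from Theorem~\ref{thm:known}, with recurrence constant $K$. The SFT $Y_T$ is aperiodic by Lemma~\ref{lem:aperiodic} and linearly block gluing by Lemma~\ref{lem:glue}. All patterns of $\lang_n(X_T)$ occur in a single $Kn$-by-$Kn$ pattern, so $N_n(X_T) \leq (Kn)^2$. Lemma~\ref{lem:count} now gives $\log N_n(Y_T) = \Theta(n)$. Thus $Y_T$ has entropy $0$ and entropy dimension $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba09}
A.~Ballier.
\newblock \emph{Propri\'et\'es structurelles, combinatoires et logiques des pavages}.
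\newblock PhD thesis, Aix-Marseille Universit\'e, 2009.

\bibitem{Br81}
N.~G. de Bruijn.
\newblock Algebraic theory of Penrose's non-periodic tilings of the plane, I, II.
\newblock \emph{Indag. Math.}, 43:39--66, 1981.

\bibitem{ChGaHeOp}
N.~Chandgotia, S.~Gangloff, B.~Hellouin de Menibus, and P.~Oprocha.
\newblock Undecidability of the block gluing classes of homshifts.
\newblock arXiv:2507.21342.

\bibitem{ClSa06}
A.~Clark and L.~Sadun.
\newblock When shape matters: deformations of tiling spaces.
\newblock \emph{Ergodic Theory Dynam. Systems}, 26:69--86, 2006.

\bibitem{GaHeOp}
S.~Gangloff, B.~Hellouin de Menibus, and P.~Oprocha.
\newblock Short-range and long-range order: a transition in block-gluing behavior in Hom shifts.
\newblock arXiv:2211.04075.

\bibitem{GaSa21}
S.~Gangloff and M.~Sablik.
\newblock Quantified block gluing for multidimensional subshifts of finite type: aperiodicity and entropy.
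\newblock \emph{J. Anal. Math.}, 144:21--118, 2021.

\bibitem{GiRe97}
D.~Giammarresi and A.~Restivo.
\newblock Two-dimensional languages.
\newblock In \emph{Handbook of Formal Languages}, volume~3, pages 215--267. Springer, 1997.

\bibitem{La25}
S.~Labb\'e.
\newblock Metallic mean Wang tiles I: self-similarity, aperiodicity and minimality.
\newblock arXiv:2312.03652.

\bibitem{Ol08}
N.~Ollinger.
\newblock Two-by-two substitution systems and the undecidability of the domino problem.
\newblock In \emph{Logic and Theory of Algorithms (CiE 2008)}, LNCS 5028, pages 476--485. Springer, 2008.

\bibitem{PaSc15}
R.~Pavlov and M.~Schraudner.
\newblock Entropies realizable by block gluing $\Z^d$ shifts of finite type.
\newblock \emph{J. Anal. Math.}, 126:113--174, 2015.

\bibitem{PrVa97}
L.~de Prophetis and S.~Varricchio.
\newblock Recognizability of rectangular pictures by Wang systems.
\newblock \emph{J. Autom. Lang. Comb.}, 2:269--288, 1997.

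\bibitem{SaTo26}
V.~Salo and I.~T\"orm\"a.
\newblock Two block gluing constructions.
\newblock arXiv:2605.31237, 2026.

\bibitem{So98}
B.~Solomyak.
\newblock Nonperiodicity implies unique composition for self-similar translationally finite tilings.
\newblock \emph{Discrete Comput. Geom.}, 20:265--279, 1998.

\end{thebibliography}

\end{document}
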